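\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Functional equation and zeros for the $L$-function of an order]{Functional equation and Riemann hypothesis for the $L$-function of an order}
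\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R54, 11M41, 11F72}

\begin{abstract}
Deng and Espinosa attached an $L$-function to a cubic order for use in Beyond Endoscopy, and Lee proved its functional equation when the order is Gorenstein. We prove a functional equation for every cubic order, and show that it takes Lee's form only in the Gorenstein case. We then locate the zeros that the functional equation exchanges. For a Gorenstein cubic order they all lie in the open critical strip. For an arbitrary order of any degree, the local factor of Yun's zeta function at a prime of norm $q>q_0$ satisfies the Riemann hypothesis if and only if the order is Bass there, where $q_0$ is an absolute constant. At a planar singular prime of multiplicity $e$, the rightmost zero has real part $1-1/e+O_e(1/\log q)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
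In Langlands' Beyond Endoscopy \cite{Lan}, one would like to apply Poisson summation to the elliptic part of the trace formula. Altu\u{g} \cite{Alt} did this for $\mathrm{GL}_2(\Q)$, and Deng and Espinosa \cite{DE1} for $\mathrm{GL}_3(\Q)$. In both cases an elliptic term is expressed through the value at $s=1$ of an $L$-function attached to an order. The analytic properties of this function are therefore a basic input.

For quadratic orders two properties are known. The completed $L$-function has a functional equation, and the Euler factors created by the non-maximality of the order vanish only on $\Re s=\frac12$ (see \cite{Kan} and \cite{SY}). Lee \cite{Lee} proved the first property for Gorenstein cubic orders. In this paper we extend his theorem to all cubic orders, and we find out what becomes of the second property, in degree three and in every higher degree.

\subsection{A brief review of earlier work}
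For an order $\cO$ in a number field, put $\zeta_\cO(s)=\prod_\fm(1-|\cO/\fm|^{-s})^{-1}$, where $\fm$ runs over the maximal ideals. Put $h_\cO(s)=\prod_p(1+p^{1-s})$, where $p$ runs over the primes at which $\cO$ is not Gorenstein. Let $\Lambda_E$ be the completed Dedekind zeta function of a number field $E$.

\begin{definition}[\cite{DE1}]
For an order $R$ in a cubic number field $E$, set
\begin{align*}
L(s,R)&=\sum_{R\subset\cO\subset\cO_E}h_\cO(s)\frac{\zeta_\cO(s)}{\zeta_\Q(s)}[\cO:R]^{1-2s},\\
\Lambda(s,R)&=[\cO_E:R]^s\,\frac{\Lambda_E(s)\zeta_\Q(s)}{\Lambda_\Q(s)\zeta_E(s)}\,L(s,R).
\end{align*}
\end{definition}

Lee \cite[Theorem 1.3]{Lee} showed that $\Lambda(s,R)=\Lambda(1-s,R)$ if $R$ is Gorenstein. His proof evaluates the factors of the finite Euler product
\begin{equation}\label{eq:euler}
\Lambda(s,R)=\frac{\Lambda_E(s)}{\Lambda_\Q(s)}\prod_p\tilde L_p(s,R).
\end{equation}
For an order $R$ of any degree, Yun \cite{Yun} had introduced the zeta function $J_R(s)=\sum_{M\subset R^\vee}[R^\vee:M]^{-s}$. Its completion is
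\[
\Lambda_R(s)=\Lambda_E(s)\prod_\fm\tilde J_\fm(s),
\]
where $\fm$ runs over the singular maximal ideals of $R$, and each $\tilde J_\fm$ is invariant under $s\mapsto1-s$. After Lee's work, Deng and Espinosa \cite[Theorem 1.1]{DE2} proved their conjecture that $J_R(s)=\zeta_\Q(s)L(s,R)$ for Gorenstein cubic orders. For such orders, $\tilde L_p=\prod_{\fm\mid p}\tilde J_\fm$.

These results do not locate any zeros. The closest work on that question beyond degree two that we know is by Cherednik \cite{Che}. It studies the Riemann hypothesis for related polynomials attached to plane curve singularities, with $q$ treated as a small real parameter instead of the size of a residue field.

\subsection{Main theorems: the functional equation and the zeros}
The \emph{content} $\mathrm{ct}(R)$ of a cubic order is the largest integer $d$ such that $R=\Z+dR^{(d)}$ for some order $R^{(d)}$. Such an order $R^{(d)}$ exists and is unique for each $d\mid\mathrm{ct}(R)$. The order $R$ is Gorenstein if and only if $\mathrm{ct}(R)=1$ \cite[Section 5]{GGS}.

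\begin{theorem}\label{thm:A}
For every order $R$ in a cubic number field, we have
\[
\sum_{d\mid\mathrm{ct}(R)}d^{2-s}\Lambda(s,R^{(d)})=\sum_{d\mid\mathrm{ct}(R)}d^{1+s}\Lambda(1-s,R^{(d)}).
\]
Moreover, $\Lambda(s,R)=\Lambda(1-s,R)$ holds if and only if $R$ is Gorenstein.
\end{theorem}

Lee's theorem is the case of content $1$, and our proof does not assume it. Non-Gorenstein orders arise from general spherical test functions. Indeed, the lattices $M$ with $p^bM\subset\gamma M\subset p^aM$ are the modules over $\Z_p[p^{-a}\gamma,p^b\gamma^{-1}]$, and this ring need not be Gorenstein.

In Section \ref{sec:reform} we attach to a Gorenstein cubic order and a prime $p$ two integers $m,k\ge0$. The $p$-part of $[\cO_E:R]$ is $p^{3m+k}$. We have $m=0$ if and only if $R$ is \em{}Bass\/\em{} at $p$, that is, all overorders of $R\otimes\Z_p$ are Gorenstein.

\begin{theorem}\label{thm:B}
Let $R$ be a Gorenstein order in a cubic number field.
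\begin{enumerate}
\item All zeros of $\Lambda(s,R)$ satisfy $0<\Re s<1$.
\item Let $p>128$. Of the $6m+2k$ zeros of $\tilde L_p(s,R)$ modulo $2\pi i/\log p$, exactly $2k$ lie on $\Re s=\frac12$, and they are simple. Of the others, $3m$ have real part $\frac23+O(p^{-1/3}/\log p)$ and $3m$ have real part $\frac13+O(p^{-1/3}/\log p)$. The implied constants are absolute.
\end{enumerate}
\end{theorem}

Part (1) has little room to spare, since a zero with real part $0.97\ldots$ occurs (Remark \ref{rmk:two}).

Now let $R$ be an order in an arbitrary number field, and let $\fm$ be a singular maximal ideal. Write $\Theta_\fm$ for the largest real part of a zero of $\tilde J_\fm$. The functional equation gives $\Theta_\fm\ge\frac12$, and equality is the Riemann hypothesis for $\tilde J_\fm$. We say that $R$ is \emph{planar} at $\fm$ if $\dim_{R/\fm}\fm/\fm^2\le2$. The orders $\Z[\gamma]$ in the trace formula for $\mathrm{GL}_n$ are planar everywhere. Recall that $R$ is Bass at $\fm$ if and only if its multiplicity there is at most $2$.

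\begin{theorem}\label{thm:C}
Let $q=|R/\fm|$, and let $e\ge2$ be the multiplicity of $R$ at $\fm$.
\begin{enumerate}
\item If $e=2$, then $\Theta_\fm=\frac12$.
\item If $e\ge3$, then $\Theta_\fm\ge\frac23-C/\log q$, where $C$ is an absolute constant.
\item If $R$ is planar at $\fm$, then, with $C_e$ depending only on $e$,
\[
1-\frac1e-\frac{C_e}{\log q}\ \le\ \Theta_\fm\ <\ 1-\frac1e+\frac{\log7}{\log q}.
\]
\end{enumerate}
\end{theorem}

Part (1) is a routine extension of the quadratic case in \cite{Kan}. In (2) and (3) the constants are effective, and they depend neither on the degree of $E$ nor on the index of $R$. The value $\frac23$ in (2) is optimal, by Theorem \ref{thm:B}.

\begin{corollary}\label{cor}
There is an absolute constant $q_0$ with the following property. For every order $R$ in every number field and every singular $\fm$ of norm greater than $q_0$, the factor $\tilde J_\fm$ satisfies the Riemann hypothesis if and only if $R$ is Bass at $\fm$. If $R$ is not Bass at such an $\fm$, then $\Lambda_R(s)$ has infinitely many zeros off the critical line.
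\end{corollary}

Some restriction on the norm is necessary, as there is an exception with $q=2$ (Remark \ref{rmk:two}). We have not determined the least $q_0$. Nothing new is claimed about the zeros of $\zeta_E$.

\subsection{The strategy of the proof}
We arrange the orders of a cubic \'etale $\Q_p$-algebra on the Bruhat--Tits tree of $\mathrm{PGL}_2(\Q_p)$. Passing to an overorder through a root of a binary cubic form is classical, and it also drives the induction in \cite{DE2}. The new point is a first-order recursion comparing $R$ with $\Z_p+pR$ (Proposition \ref{prop:rec}). It gives Theorem \ref{thm:A}, together with one formula for the local factor that covers every splitting type. Theorem \ref{thm:B} follows from this formula by the maximum principle and Rouch\'e's theorem.

The proof of Theorem \ref{thm:C}(2) and (3) uses no formula for the local factor. Its starting point is the principle of Yang and Lee \cite{YL} that a change in the growth of a series with positive coefficients signals nearby zeros. We estimate the local zeta function on the real axis by counting lattices along a sequence of blow-ups. The Borel--Carath\'eodory inequality then produces a zero.

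\section{Notation and Preliminaries}
Let $K$ be an \'etale $\Q_p$-algebra, $A$ a $\Z_p$-order in $K$, and $\tilde A$ the maximal order. An \emph{$A$-lattice} is a fractional ideal of $A$. For $z\in K^\times$, let $|z|$ be the factor by which $z$ scales Haar measure on $K$. The ring $A$ is a product of local orders. When $A$ is local, we use the following notation and standard facts (see \cite{Lip} for blow-ups).
\begin{itemize}
\item The maximal ideal is $\fm$, the residue field is $\F_q$, and $\ell$ denotes length over $A$. The multiplicity is $e=\ell(\tilde A/\fm\tilde A)$. It equals $1$ if and only if $A=\tilde A$.
\item The \emph{blow-up} of $A$ is the order $A_1=\bigcup_n(\fm^n:\fm^n)$. It is strictly larger than $A$ if $e>1$. We have $\fm A_1=xA_1$ for some $x\in A_1$, and $\ell(M/xM)=e$ for every $A_1$-lattice $M$.
\item The \emph{infinitely near points} $\fp$ of $A$ are $A$ itself, the local factors of $A_1$, the local factors of their blow-ups, and so on. We write $e_\fp$ and $q_\fp$ for their invariants. They are all planar if $A$ is planar.
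\item If $\fp$ runs over the local factors of $A_1$, then
\begin{equation}\label{eq:mult}
\textstyle\sum_\fp e_\fp\log q_\fp\le e\log q,
\end{equation}
because $\fm$ lies in the radical of $A_1$.
\end{itemize}

\begin{lemma}\label{lem:H}
Let $H_i=\ell\bigl((A\cap x^iA_1)/(A\cap x^{i+1}A_1)\bigr)$. Then $H_0=1$, and $H_i$ increases strictly until it reaches $e$, after which it is constant. In particular,
\[
x^{e-1}A_1\subset A\qquad\text{and}\qquad\ell(A_1/A)=\textstyle\sum_{i\ge0}(e-H_i).
\]
\end{lemma}
\begin{proof}
The flat extension $A\to A[T]_{\fm A[T]}$ preserves blow-ups, finite intersections and lengths. So we may assume that the residue field is infinite, and then take $x\in\fm$, so that $A_1=A[x^{-1}\fm]$. Let $W_i$ be the image of $x^{-i}A\cap A_1$ in the $e$-dimensional algebra $A_1/xA_1$. Then $\dim W_i=H_i$, $1\in W_i$ and $W_1W_i\subset W_{i+1}$. Moreover, $W_1$ generates the algebra. If $W_{i+1}=W_i$, then $W_i$ is an ideal containing $1$, so $H_i=e$. The last two assertions follow because $x^iA_1\subset A$ for large $i$.
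\end{proof}

\section{The local zeta function of an order}
By duality, Yun's local zeta function and its normalization are
\[
J_A(s)=\sum_{N\supset A}[N:A]^{-s},\qquad\tilde J_A(s)=[\tilde A:A]^s\,\frac{J_A(s)}{J_{\tilde A}(s)},
\]
where $N$ runs over $A$-lattices. Both are multiplicative on products of orders. The factor $\tilde J_\fm$ of the introduction is $\tilde J_A$ for the completion $A$ of $R$ at $\fm$. By \cite[Theorem 2.5]{Yun}, the quotient $J_A/J_{\tilde A}$ is a polynomial in $p^{-s}$, which is nonconstant if $A\ne\tilde A$, and $\tilde J_A(s)=\tilde J_A(1-s)$. Thus $J_A$ converges for $\Re s>0$ and has the same zeros there as $\tilde J_A$.

We first treat Bass orders. Their structure is classical \cite{Bass}, and we prove what we need. Throughout the paper,
\[
t=q^{-s},\qquad X=qt^2,
\]
so that the critical line is $|X|=1$.

\begin{lemma}\label{lem:bass}
Let $A$ be local with $e=2$, and let $A=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_k=\tilde A$ be its successive blow-ups.
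\begin{enumerate}
\item We have $[A_j:A]=q^j$, and every $A$-lattice is isomorphic to some $A_j$.
\item If $\kappa\le j$, then $A_j/x^\kappa A_j\cong A_\kappa/x^\kappa A_\kappa$ as $A$-modules.
\item Define $\eps\in\{0,\pm1\}$ by $J_{\tilde A}^{-1}=(1-t)(1-\eps t)$. Then
\begin{equation}\label{eq:bass}
J_A=\frac{1+X+\dots+X^{k-1}}{1-t}+X^kJ_{\tilde A}=J_{\tilde A}\cdot\frac{(1-\eps t)-X^k(X-\eps t)}{1-X},
\end{equation}
and all zeros of the last fraction lie on $|X|=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Lemma \ref{lem:H} gives $\ell(A_1/A)=1$ and $\fm=xA_1$. By \eqref{eq:mult}, each $A_j$ with $j<k$ is local, of multiplicity $2$, with residue field $\F_q$. Its maximal ideal $\fm_j$ is an ideal of $A_{j+1}$ of colength $2$ containing $x$, so $\fm_j=xA_{j+1}$. Given a lattice $M$, take the largest $j$ with $A_jM=M$. If $j=k$, then $M\cong\tilde A$. Otherwise $\fm_jM\supsetneq xM$, so $M/\fm_jM$ has length $1$ and $M\cong A_j$.

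(2) The module $A_j/x^\kappa A_j$ has length $2\kappa$, and it has two generators because $x\in A$. It is killed by $x^\kappa A_\kappa$, which is an ideal of $A$ of colength $\kappa$. Hence it is free of rank two over $A/x^\kappa A_\kappa$, whatever $j\ge\kappa$ is.

(3) Let $Z_j$ be the part of $J_{A_j}$ coming from lattices $z^{-1}A_j$ with $z\in A_j$. For $j<k$, part (1) and the equality $\fm_j=xA_{j+1}$ give
\[
J_{A_j}=Z_j+tJ_{A_{j+1}},\qquad Z_j=1+[A_{j+1}^\times:A_j^\times]\,t^2Z_{j+1}.
\]
The unit index is $q$ for $j<k-1$ and $q-\eps$ for $j=k-1$, and $Z_k=J_{\tilde A}$. So the differences $D_j=J_{A_j}-XJ_{A_{j+1}}$ satisfy $D_{k-1}=1/(1-t)$ and $D_j=1+tD_{j+1}$. They are all equal to $1/(1-t)$, which gives \eqref{eq:bass}. Finally, with $u=\sqrt q\,t$ and $a=\eps/\sqrt q$, we have
\begin{equation}\label{eq:blaschke}
\frac{X-\eps t}{1-\eps t}=u\,\frac{u-a}{1-au}.
\end{equation}
This has modulus less than $1$ for $|X|<1$ and greater than $1$ for $|X|>1$.
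\end{proof}

This proves Theorem \ref{thm:C}(1).

\section{Reformulation of the local factor of a cubic order}\label{sec:reform}
In this section $K$ is cubic and $q=p$. We also put
\[
Y=pt,\qquad Z=p^2t^3,\qquad[n]=1+X+\dots+X^{n-1}.
\]
For an order $R\subset K$, define $\delta(R)$ by $[\cO_K:R]=p^{\delta(R)}$, and set
\[
\cL(R)=\sum_{\cO\supset R}h_\cO\zeta_\cO\,X^{\delta(R)-\delta(\cO)},\qquad P(R)=\frac{\cL(R)}{\zeta_K}.
\]
Here $h_\cO$, $\zeta_\cO$ and $\zeta_K=\zeta_{\cO_K}$ are the local Euler factors. Overorders are determined prime by prime, so \eqref{eq:euler} holds for every cubic order, with $\tilde L_p=t^{-\delta}P$ evaluated at $R\otimes\Z_p$ (see \cite[Section 3]{Lee}). Write
\[
\Pi=\frac1{(1-t)\zeta_K}=1-a_1t+a_2t^2=(1-\eps_1t)(1-\eps_2t).
\]
For $n\ge1$, put
\begin{equation}\label{eq:G}
G_n=[n+1]-a_1t[n]+a_2t^2[n-1]=\frac{\Pi-X^{n-1}(X-\eps_1t)(X-\eps_2t)}{1-X}.
\end{equation}
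Note that $G_{n+1}=\Pi+XG_n$.

\subsection{The tree of orders}
We use the Delone--Faddeev parametrization \cite[Sections 4 and 5]{GGS}. A lattice $M\subset K/\Q_p$ carries the binary cubic form $\xi\mapsto\xi\wedge\xi^2$, whose values are measured against a generator of $\bigwedge^2M$. The map $\cO\mapsto\cO/\Z_p$ identifies orders with the lattices whose form is integral, and it respects inclusions and indices.

An order is Gorenstein if and only if its form $f$ is primitive. In that case its maximal ideals correspond to the irreducible factors of $f$ modulo $p$, with matching degrees. Otherwise it is local with residue field $\F_p$. Replacing $\cO$ by $\Z_p+p\cO$ replaces $M$ by $pM$ and $f$ by $pf$.

Thus each vertex $\nu$ of the Bruhat--Tits tree of $K/\Q_p$ carries a unique Gorenstein order $\cO_\nu$. Every order is uniquely of the form
\[
\cO_{\nu,c}=\Z_p+p^c\cO_\nu\qquad(c\ge0).
\]
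We root the tree at the vertex $o$ of $\cO_K$. An edge from a parent to a child is called \emph{short} if $\delta(\cO_\nu)$ increases by $1$ along it, and \emph{long} if it increases by $3$. Let $r$ be the number of roots in $\mathbb P^1(\F_p)$ of the form of $\cO_K$, and let $r'$ be the number of simple ones. In terms of the splitting type of $K$:
\[
\begin{array}{c|ccccc}
&(1\,1\,1)&(1\,2)&(3)&(1\,1^2)&(1^3)\\\hline
(a_1,a_2)&(2,1)&(0,-1)&(-1,1)&(1,0)&(0,0)\\
(r,r')&(3,3)&(1,1)&(0,0)&(2,1)&(1,0)
\end{array}
\]
In each column one checks that
\begin{equation}\label{eq:table}
\Pi\cdot\Bigl(r+\frac{r't}{1-t}\Bigr)=1+a_1-(a_1+a_2)t.
\end{equation}

\begin{lemma}\label{lem:tree}
For $\nu\ne o$, the form of $\cO_\nu$ has a double or a triple root modulo $p$. Call $\nu$ double or triple accordingly. The children of a vertex are as follows.
\begin{itemize}
\item A triple vertex has $p$ triple children along long edges.
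\item A double vertex has one double child along a short edge, and $p-1$ triple children along long edges.
\item The root has $r'$ double and $r-r'$ triple children along short edges, and $p+1-r$ triple children along long edges.
\end{itemize}
\end{lemma}
\begin{proof}
Let $f=f_0u^3+f_1u^2v+f_2uv^2+f_3v^3$ be the primitive form at a vertex. The sublattice of index $p$ in the direction $(1:0)$ has the form
\[
f'=p^{-1}f_0u^3+f_1u^2v+pf_2uv^2+p^2f_3v^3,
\]
and $(0:1)$ is the direction back to the original vertex.

If $(1:0)$ is not a root of $f$ modulo $p$, then the primitive form at the neighbor is $pf'$. So $\delta$ increases by $3$, and $(0:1)$ is a triple root. If $(1:0)$ is a simple root, then $f'$ is primitive. So $\delta$ increases by $1$, and $(0:1)$ is a double root. If the vertex is $o$ and $(1:0)$ is a multiple root, then $p^2\nmid f_0$ by maximality. So $f'$ is primitive, $\delta$ increases by $1$, and $(0:1)$ is a triple root.

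By induction on the distance from $o$, the multiple root at $\nu\ne o$ points to the parent. Hence these cases account for all children.
\end{proof}

\subsection{The recursion}
\begin{proposition}\label{prop:rec}
For every order $R\subset K$, we have
\[
P(\Z_p+pR)=Y\,P(R)+G_{\delta(R)+2}.
\]
\end{proposition}
\begin{proof}
Let $R=\cO_{\nu,c}$. For an order $\cO$, put $j=\delta(R)-\delta(\cO)$, and let $d$ be the distance from $\nu$ to the vertex of $\cO$. By elementary divisors, $j\equiv d\pmod2$, and $\cO\supset R$ if and only if $j\ge d$. Let $B_\nu(c)$ be the part of $\cL(R)$ coming from those $\cO$ with $j=d$ whose vertex is $\nu$ or a descendant of $\nu$.

If $\nu\ne o$, let $R^+\supset R$ be the lattice of index $p$ over $R$ at the parent of $\nu$. It is an order by Lemma \ref{lem:tree}. Replacing $R$ by $R^+$ lowers $j$ by $1$. It raises $d$ by $1$ on the subtree starting at $\nu$, and lowers $d$ by $1$ elsewhere. Hence
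\begin{equation}\label{eq:step}
\cL(R)=B_\nu(c)+X\cL(R^+)\qquad(\nu\ne o).
\end{equation}
At the root we have instead
\begin{equation}\label{eq:root}
\cL(\cO_{o,c})=B_o(c)+X^2\cL(\cO_{o,c-1}),
\end{equation}
where the last term is omitted if $c=0$.

We compute the series $B_\nu=\sum_cB_\nu(c)\tau^c$. Let $w_\nu=\sum_ch_{\cO_{\nu,c}}\zeta_{\cO_{\nu,c}}\tau^c$. The lattice of index $p$ over $\cO_{\nu,c}$ at a child $\nu'$ is $\cO_{\nu',c-1}$ if the edge is short, and $\cO_{\nu',c-2}$ if it is long. A negative second index means that it is not an order. Therefore
\[
B_\nu=w_\nu+X\tau\sum_{\nu'\text{ short}}B_{\nu'}+X\tau^2\sum_{\nu'\text{ long}}B_{\nu'}.
\]
Put $w=(1+Y\tau)/((1-t)(1-\tau))$. At a triple vertex, a double vertex and the root, $w_\nu$ equals $w$, $w+t/(1-t)^2$ and $w+\zeta_K(1-\Pi)$ respectively. Since $pX=Y^2$, Lemma \ref{lem:tree} gives
\begin{align*}
B_{\rm tr}&=\frac{w}{1-Y^2\tau^2}=\frac1{(1-t)(1-\tau)(1-Y\tau)},\\
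B_{\rm db}-B_{\rm tr}&=\frac{t(1-t)^{-2}+X\tau(1-\tau)B_{\rm tr}}{1-X\tau}=\frac t{(1-t)^2(1-Y\tau)},\\
B_o&=\zeta_K(1-\Pi)+\bigl(1+X\tau^2+rX\tau(1-\tau)\bigr)B_{\rm tr}+r'X\tau(B_{\rm db}-B_{\rm tr}).
\end{align*}
By \eqref{eq:table}, the product $(1-\tau)(1-Y\tau)B_o/\zeta_K$ equals
\begin{multline*}
(1-\Pi)(1-\tau)(1-Y\tau)+\Pi(1+X\tau^2)+X\tau(1-\tau)\bigl(1+a_1-(a_1+a_2)t\bigr)\\
=(1+X\tau)(1+a_2t^2\tau)-a_1t(1+X)\tau.
\end{multline*}
Combining this with \eqref{eq:root}, we obtain
\[
(1-Y\tau)\sum_{c\ge0}P(\cO_{o,c})\tau^c=\frac{(1+X\tau)(1+a_2t^2\tau)-a_1t(1+X)\tau}{(1-\tau)(1-X^2\tau)}=1+\sum_{c\ge1}G_{2c}\tau^c.
\]
This is the proposition for $\nu=o$.

For $\nu\ne o$, the formulas above show that $B_\nu(c+1)-YB_\nu(c)=1/(1-t)=\zeta_K\Pi$. Also $(\Z_p+pR)^+=\Z_p+pR^+$. By \eqref{eq:step} and induction on the distance from $o$,
\[
P(\Z_p+pR)-YP(R)=\Pi+XG_{\delta(R)+1}=G_{\delta(R)+2}.\qedhere
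\]
\end{proof}

\subsection{The case where $R$ is Gorenstein}
By Lemma \ref{lem:tree}, the path from $o$ to $\nu$ consists of $k$ short edges followed by $m$ long edges. This defines the invariants $m$ and $k$ of $R=\cO_\nu$, and $\delta(R)=3m+k$. If $m\ge1$, then $R^+$ is not Gorenstein. If $m=0$, the overorders of $R$ are the Gorenstein orders along the path. So $R$ is Bass if and only if $m=0$.

We number $\eps_1,\eps_2$ as follows. If the short edges lead to double vertices, take $\eps_1=1$. If there is a short edge leading to a triple vertex, take $\eps_1=0$. If $k=0$, take any numbering with $\eps_1^3\in\{0,1\}$. The table shows that this is possible, and that $\eps_2\in\{0,\pm1\}$ when $k>0$.

\begin{theorem}\label{thm:formula}
For a Gorenstein order $R\subset K$, we have
\begin{equation}\label{eq:P}
P(R)=Z^m\bigl([k+1]-\eps_2t[k]\bigr)+\sum_{i=0}^{m-1}Z^iG_{3(m-i)+k}.
\end{equation}
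Equivalently,
\begin{equation}\label{eq:UV}
(1-X)P(R)=Z^m(1-\eps_2t)\,(V-X^kbU),
\end{equation}
where
\[
V=1+(1-\eps_1t)\sum_{i=1}^mZ^{-i},\qquad U=1+t(X-\eps_1t)\sum_{i=0}^{m-1}(tX)^i,\qquad b=\frac{X-\eps_2t}{1-\eps_2t}.
\]
\end{theorem}
\begin{proof}
We have $P(\cO_K)=1$. For $R=\cO_\nu\ne\cO_K$, let $R'$ be the Gorenstein order at the parent of $\nu$. Apply \eqref{eq:step}, in which $B_\nu(0)=\zeta_R$. Along a short edge we have $R^+=R'$ and $\zeta_R/\zeta_K=1-\eps_2t$, so
\[
P(R)=1-\eps_2t+XP(R').
\]
Along a long edge we have $R^+=\Z_p+pR'$ and $\zeta_R/\zeta_K=\Pi$, so Proposition \ref{prop:rec} gives
\[
P(R)=\Pi+X\bigl(YP(R')+G_{\delta(R)-1}\bigr)=ZP(R')+G_{\delta(R)}.
\]
This proves \eqref{eq:P}. Formula \eqref{eq:UV} follows from \eqref{eq:G} and the relation $X^2=tZ$.
\end{proof}

\section{Functional equation and zeros for a cubic order}
\subsection{The functional equation}
Call a polynomial $F(t)$ \emph{self-dual of weight $n$} if $X^nF(1/(pt))=F(t)$. This means that $t^{-n}F$ is invariant under $s\mapsto1-s$. Weights add under multiplication.

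\begin{proof}[Proof of Theorem \ref{thm:A}]
The polynomials $t$, $Z$ and $[n+1]$ are self-dual of weights $1$, $3$ and $n$. So $G_n$ is self-dual of weight $n$. By \eqref{eq:P}, $P(\cO_\nu)$ is self-dual of weight $\delta=\delta(\cO_\nu)$. Put $S_0=P(\cO_\nu)$, and put $S_i=G_{\delta+2i}$ for $i\ge1$. Proposition \ref{prop:rec} gives
\begin{equation}\label{eq:content}
P(\cO_{\nu,c})=\sum_{j=0}^cY^jS_{c-j}.
\end{equation}

By \eqref{eq:euler}, the sum $\sum_dd^{2-s}\Lambda(s,R^{(d)})$ is $\Lambda_E/\Lambda_\Q$ times a finite Euler product. If $R\otimes\Z_p=\cO_{\nu,c}$, the factor at $p$ is
\[
t^{-\delta-2c}\sum_{i=0}^cZ^iP(\cO_{\nu,c-i})=t^{-\delta-2c}\sum_{n=0}^cS_{c-n}\sum_{i+j=n}Z^iY^j.
\]
The involution $F\mapsto X^2F(1/(pt))$ exchanges $Y$ and $Z$. Hence the inner sum is self-dual of weight $2n$, and the factor is invariant under $s\mapsto1-s$. This proves the first assertion, which for $\mathrm{ct}(R)=1$ reads $\Lambda(s,R)=\Lambda(1-s,R)$.

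Conversely, suppose that $\Lambda(s,R)=\Lambda(1-s,R)$. By \eqref{eq:content},
\[
\prod_p\sum_{j=0}^cY^jS_{c-j}=\prod_p\sum_{j=0}^cZ^jS_{c-j}.
\]
Both sides are Dirichlet polynomials, and every $S_i$ has constant term $1$. If $c\ge1$ at some $p$, their coefficients of $p^{-s}$ differ by $p$. So $c=0$ at every prime.
\end{proof}

\subsection{Zeros on $\Re s\ge1$}
\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
The zeros of $\Lambda_E/\Lambda_\Q$ lie in the open strip. By the functional equation, it suffices to show that $P=P(R\otimes\Z_p)$ has no zero with $|t|\le1/p$. For $m=0$, compare \eqref{eq:UV} with Lemma \ref{lem:bass}(3). So let $m\ge1$, and put
\[
\beta=\frac{Z-\eps_1t}{1-\eps_1t}.
\]
Then $1-\beta=(1-Z)/(1-\eps_1t)$, and summing the geometric series gives
\begin{equation}\label{eq:beta}
(1-\beta)V=Z^{-m}-\beta.
\end{equation}
By \eqref{eq:UV}, every zero of $P$ in the disc satisfies $\Omega=1$, where
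\[
\Omega=Z^m\Bigl(\beta+X^kU\,\frac{(1-Z)(X-\eps_2t)}{\Pi}\Bigr).
\]
By the maximum principle, it is enough to show that $|\Omega|<1$ on $|t|=1/p$. On this circle $|Y|=1$ and $|X|=|Z|=1/p$.

First, $|\beta|\le2/p$. This is clear if $\eps_1=0$. Otherwise write $\eps_1t=\exp(i\phi)/p$. Then $Z=\exp(3i\phi)/p$, so $|Z-\eps_1t|=2|\sin\phi|/p$, while $|1-\eps_1t|\ge|\sin\phi|$. The same argument applies to $\bar\eps_1$, and it gives
\[
|1-Z|\le\Bigl(1+\frac2p\Bigr)|1-\bar\eps_1t|.
\]
Next, for $|y|=1$ we have $|p-y|^2=(p-1)^2+p|y-1|^2$, so $|y-1|\le\frac2{p+1}|p-y|$. Taking $y=\bar\eps_2Y$, we get
\[
|X-\eps_2t|\le\frac2{p+1}|1-\bar\eps_2t|,
\]
which is also true if $\eps_2=0$. Since $\Pi=(1-\bar\eps_1t)(1-\bar\eps_2t)$, it follows that
\[
|\Omega|\le p^{-m}\Bigl(|\beta|+p^{-k}|U|\,\frac{2(p+2)}{p(p+1)}\Bigr),\qquad|U|\le1+2\sum_{i=1}^mp^{-2i}.
\]

If $p\ge3$, then $|\Omega|\le\frac13(\frac23+\frac54\cdot\frac56)<1$. If $p=2$ and $m\ge2$, then $|\Omega|\le\frac14(1+\frac53\cdot\frac43)<1$. If $p=2$, $m=1$ and $k\ge1$, then $|\Omega|\le\frac12|\beta|+\frac13|U|\le1$. Equality would require both $|\beta|=1$ and $|U|=\frac32$. The second condition forces $\eps_1=1$ and $t=-\frac12$, where $\beta=0$. So the inequality is strict.

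It remains to treat $p=2$, $m=1$, $k=0$. Put $v=2^s+2^{1-s}$. The strip $0<\Re s<1$ corresponds to the region $(\Re v)^2/9+(\Im v)^2<1$. By \eqref{eq:P},
\[
\tilde L_2=v^3-a_1v^2+(a_2-4)v+4+2a_1.
\]
The five polynomials and their roots, to two decimals, are as follows.
\[
\begin{array}{c|l|l}
(1\,1\,1)&v^3-2v^2-3v+8&-1.88,\quad1.94\pm0.72i\\
(1\,2)&(v-1)(v^2+v-4)&-2.56,\quad1,\quad1.56\\
(3)&v^3+v^2-3v+2&-2.51,\quad0.76\pm0.47i\\
(1\,1^2)&v^3-v^2-4v+6&-2.15,\quad1.58\pm0.55i\\
(1^3)&v^3-4v+4&-2.38,\quad1.19\pm0.51i
\end{array}
\]
All of these roots lie in the region.
\end{proof}

\begin{remark}\label{rmk:two}
The non-real roots in the first row give zeros with $\Re s=0.97\ldots$. The roots in the second row lie in $[-2\sqrt2,2\sqrt2]$. So that local factor satisfies the Riemann hypothesis, although the order is not Bass.
\end{remark}

\subsection{Zeros near the three lines}
\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
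Let $p>128$. On the disc $|X|\le\frac12$ we have $|t|\le\frac1{16}$. Hence $|b|\le\frac35$ and $|U|\le\frac{257}{248}$, so $|bU|<\frac58$ there. For $\frac12\le|X|\le1$ we have $|Z|\ge4$ and $|Z/t|\ge64$. Hence
\[
|V-1|\le\frac{|Z|^{-1}+|t/Z|}{1-|Z|^{-1}}\le\frac{17}{48},
\]
so $\Re V>\frac58$ there. By \eqref{eq:UV} and Rouch\'e's theorem, $P$ has exactly $3m$ zeros in $|X|<\frac12$. By self-duality it has exactly $3m$ zeros in $|X|>2$. Since $\deg P=6m+2k$, there remain $2k$ zeros.

Suppose that $k>0$, so that $\eps_1$ and $\eps_2$ are real. On $|X|=1$ we have $\bar t=t/X$ and $\bar Z=(tX)^{-1}$, so $U=\bar V$. By \eqref{eq:blaschke}, the function $X^kbU/V$ has modulus $1$ on this circle in the $t$-plane. Its winding number is $2k+2$, because $\Re V>0$. So it takes the value $1$ at no fewer than $2k+2$ distinct points. After discarding the two zeros of $1-X$, we are left with $2k$ distinct zeros of $P$ on the critical line. These are all the remaining zeros, so they are simple.

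Now take a zero with $|X|<\frac12$. There $|V|\le|bU|<\frac58$. If $|Z|\ge1$, then \eqref{eq:beta} gives $|\beta|\le1+\frac58(1+|\beta|)$, so $\beta$ is bounded. Thus $Z=O(1)$ in every case. It follows that $t=O(p^{-2/3})$ and $X=O(p^{-1/3})$, and hence that $V=O(p^{-1/3})$. Equation \eqref{eq:beta} now reads $Z^{-m}=Z+O(p^{-1/3})$. Since $1$ lies between $|Z|^{-m}$ and $|Z|$, we get
\[
p^{2-3\Re s}=|Z|=1+O(p^{-1/3}).
\]
This proves the estimate for large $p$, and part (1) covers the finitely many other primes. The zeros with $|X|>2$ are the reflections of these.
\end{proof}

\section{Zeros for an order of arbitrary degree}
We now prove parts (2) and (3) of Theorem \ref{thm:C}. Let $A$ be a local order with $e\ge2$, and let $\Theta$ be the largest real part of a zero of $\tilde J_A$. For real $\sigma>0$, put
\[
F(\sigma)=\log J_A(\sigma).
\]
This function is positive, decreasing and convex.

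\subsection{A criterion for a zero}
\begin{lemma}\label{lem:zero}
Let $0<\sigma_1<\sigma_0\le1$, and let $c_1,c_2,\Delta>0$. Suppose that
\[
F(\sigma)\ge c_1(\sigma_0-\sigma)\Delta\quad(\sigma_1\le\sigma<\sigma_0),\qquad F(\sigma_1)\le F(\sigma_0)+c_2\Delta.
\]
Then $\Theta\ge\sigma_0-C/\log q$, where $C$ depends only on $\sigma_0,\sigma_1,c_1,c_2$.
\end{lemma}
\begin{proof}
Put $c_3=1+2c_2/(c_1(\sigma_0-\sigma_1))$, and define $\eta$ by $q^\eta=2c_3+2$. If $2\eta>\sigma_0-\sigma_1$, then $q$ is bounded, and the claim follows from $\Theta\ge\frac12$. Otherwise, convexity and the two hypotheses give
\[
F(\sigma_0-2\eta)\le F(\sigma_0)+\frac{2\eta c_2\Delta}{\sigma_0-\sigma_1}\le c_3F(\sigma_0-\eta).
\]
Assume that $\Theta<\sigma_0-2\eta$. Then $\log J_A$ is holomorphic in $t$ on the closed disc $|t|\le q^{2\eta-\sigma_0}$, and it vanishes at $t=0$. Its real part is at most $F(\sigma_0-2\eta)$, since $J_A$ has nonnegative coefficients. The Borel--Carath\'eodory inequality yields
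\[
F(\sigma_0-\eta)\le\frac2{q^\eta-1}F(\sigma_0-2\eta)\le\frac{2c_3}{2c_3+1}F(\sigma_0-\eta),
\]
which is absurd.
\end{proof}

\subsection{Lower bounds on the real axis}
Let $\Sigma$ be a finite set of infinitely near points of $A$ that contains all predecessors of its members. Blowing up the points of $\Sigma$ one after another produces an overorder $A_\Sigma$. For $0<\sigma\le1$, define
\[
g(A)=\sum_{i\ge0}\max\bigl((1-\sigma)e-H_i,\,0\bigr),\qquad g'(A)=j(e-j)-\sigma\bigl(j+\ell(A_1/A)\bigr),
\]
where $j=\lfloor e/2\rfloor$. Define $g(\fp)$ and $g'(\fp)$ in the same way for each infinitely near point.

\begin{lemma}\label{lem:lower}
We have $F(\sigma)\ge\sum_{\fp\in\Sigma}g(\fp)\log q_\fp$ and $F(\sigma)\ge\sum_{\fp\in\Sigma}g'(\fp)\log q_\fp$.
\end{lemma}
\begin{proof}
\emph{The first bound.} For any order $B$, put
\[
I(B)=\sup_{y}\ |y|^{\sigma-1}[B:B\cap y\tilde B]^{-1},
\]
where $y$ runs over the invertible elements of the total ring of fractions. Then $I$ is multiplicative on products, and $I(B)\ge1$. Count only the lattices $z^{-1}B$ with $z\in B$. With the additive Haar measure giving $B$ volume $1$, we obtain
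\[
J_B(\sigma)\ge\frac1{\operatorname{vol}(B^\times)}\int_B|z|^{\sigma-1}dz\ge I(B).
\]
For $n\ge0$, the group $A\cap x^ny\tilde A$ contains $A\cap x^n(A_1\cap y\tilde A)$. So its index in $A$ is at most $q^{H_0+\dots+H_{n-1}}[A_1:A_1\cap y\tilde A]$. Since $|x|=q^{-e}$ and $H_i$ is nondecreasing, the best choice of $n$ gives $I(A)\ge q^{g(A)}I(A_1)$. Now iterate over $\Sigma$.

\emph{The second bound.} It suffices to prove that $J_A(\sigma)\ge q^{g'(A)}J_{A_1}(\sigma)$, and again iterate. Refine the chain $(x^i\tilde A)_{i\in\Z}$ to a decreasing chain of $A$-lattices $(\Gamma_a)_{a\in\Z}$ with successive quotients of length $1$.

Let $M\supset A_1$ be an $A_1$-lattice. The quotient $x^{-1}M/M$ is an $\F_q$-vector space of dimension $e$, and the images of the lattices $x^{-1}M\cap\Gamma_a$ form a complete flag in it. Choose $a$ so that the image has dimension $e-j$. This image has $q^{j(e-j)}$ complements $N/M$. Each such $N$ is an $A$-lattice with $[N:A]=q^{j+\ell(A_1/A)}[M:A_1]$.

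It remains to show that $N$ determines $M$. We have $N\cap\Gamma_a\subset M$ and $x^{-1}M=N+(x^{-1}M\cap\Gamma_a)$. Therefore
\[
M=xN+(M\cap x\Gamma_a)\subset xN+(N\cap\Gamma_a)\subset M.
\]
So $M$ is the unique member of index $q^j$ in $N$ of the chain $\bigl(xN+(N\cap\Gamma_{a'})\bigr)_{a'\in\Z}$.
\end{proof}

\subsection{The case where $A$ is not Bass}
Let $e\ge3$, and take for $\Sigma$ the set of all infinitely near points of multiplicity at least $3$. It contains the predecessors of its members, by \eqref{eq:mult}. Put
\[
\Delta=\sum_{\fp\in\Sigma}e_\fp^2\log q_\fp.
\]
Theorem \ref{thm:C}(2) follows from the next two propositions and Lemma \ref{lem:zero}, with $\sigma_0=\frac23$ and $\sigma_1=\frac35$.

\begin{proposition}
For $0<\sigma<\frac23$, we have $F(\sigma)\ge\frac1{30}(\frac23-\sigma)\Delta$.
\end{proposition}
\begin{proof}
Put $\eta=\frac23-\sigma$. Consider one point of $\Sigma$, and drop it from the notation. Let $n$ be the number of $i$ with $H_i\le e/3$. Then $n\ge1$ and $g\ge\eta ne$. The values $H_i<e$ are distinct by Lemma \ref{lem:H}, so
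\[
\ell(A_1/A)\le ne+\sum_{1\le a\le2e/3}a\le ne+\frac{2e^2}9+\frac e3.
\]
Consequently,
\[
g'\ge\frac{e^2-1}4-\frac23\Bigl(\frac e2+ne+\frac{2e^2}9+\frac e3\Bigr)\ge\frac{e^2}{10}-2ne\ge\frac{e^2}{10}-\frac{2g}\eta.
\]
Multiply by $\log q$, sum over $\Sigma$, and apply both bounds of Lemma \ref{lem:lower}. This gives $\Delta/10\le(1+2/\eta)F(\sigma)\le3F(\sigma)/\eta$.
\end{proof}

\begin{proposition}
We have $F(\frac35)\le F(\frac23)+c_2\Delta$ with an absolute constant $c_2$.
\end{proposition}
\begin{proof}
Write $B=A_\Sigma=\prod_iB_i$ as a product of local orders. Each $B_i$ has multiplicity at most $2$. For $\fp\in\Sigma$, regard the corresponding element $x_\fp$ as an element of $B$, equal to $1$ on the components not belonging to $\fp$. Put $z=\prod_\fp x_\fp^{e_\fp-1}$. By Lemma \ref{lem:H},
\[
zB\subset A\qquad\text{and}\qquad|z|^{-1}\le\exp\Delta.
\]
Write $[B_i:zB_i]=q_i^{\kappa_i}$, where $q_i$ is the size of the residue field of $B_i$. Every $\kappa_i$ is positive, because $A\in\Sigma$. So there are at most $\Delta/\log2$ factors $B_i$. By \eqref{eq:bass}, each $J_{B_i}(\frac35)$ is at most $(1-2^{-3/5})^{-2}(1-2^{-1/5})^{-1}$. Hence $\log J_B(\frac35)=O(\Delta)$.

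For a $B$-lattice $M$, let $\phi(M)$ be the number of $A$-lattices $N$ with $BN=M$. Each such $N$ contains $zM$. So $\phi(M)$ depends only on the isomorphism class of the $B$-module $M/zM$. The $\kappa_i$-th power of the maximal ideal of $B_i$ lies in $zB_i$. By Lemma \ref{lem:bass}(1) and (2), each of these classes is therefore represented by an overorder $M$ of $B$ with
\[
[M:B]\le\prod_iq_i^{\kappa_i}\le\exp\Delta.
\]
Thus $\phi$ attains its maximum $\Phi$ at such an overorder $M_0$.

Group the lattices $N\supset A$ according to $M=BN$. Since $[N:A]\ge[M:B]\exp(-\Delta)$, we get
\[
J_A(\tfrac35)\le\Phi\,\exp(\Delta)\,J_B(\tfrac35).
\]
On the other hand, if $BN=M_0$, then $A\subset M_0\subset z^{-1}N\subset z^{-1}M_0$. This gives $\Phi$ distinct lattices $z^{-1}N$ containing $A$, each of index at most $\exp(3\Delta)$. Hence $J_A(\frac23)\ge\Phi\exp(-2\Delta)$. Eliminating $\Phi$ proves the proposition.
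\end{proof}

Corollary \ref{cor} follows with $q_0=\exp(6C)$, since the zeros of $\tilde J_\fm$ are periodic in $s$.

\subsection{The case where $A$ is planar}
We count ideals by peeling off one layer at a time along a smooth curve. This is a familiar device for ideals in two variables; compare \cite{Yun} and \cite{HJO}. What we add is a saving of a factor $q$ whenever the valuation along a branch goes up.

\begin{proposition}\label{prop:upper}
Let $A$ be planar of multiplicity $e\ge1$. The coefficient of $t^n$ in $J_A$ is at most $2n\,3^{n-1}q^{n(1-1/e)}$ for $n\ge1$. Consequently,
\[
|J_A(s)-1|\le\frac78\qquad\text{for}\quad\Re s\ge1-\frac1e+\frac{\log7}{\log q}.
\]
\end{proposition}
\begin{proof}
The second claim follows from the first, since $\sum_{n\ge1}2n3^{n-1}7^{-n}=\frac78$. By Cohen's theorem, $A=S/(f)$, where $S$ is a complete regular local ring of dimension two and $f$ has order $e$. As $A$ is Gorenstein, the coefficient of $t^n$ is the number of ideals $I\subset S$ of colength $n$ that contain $f$.

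Let $x,y$ be regular parameters of $S$, and put $D=S/(x)$. To an ideal $I$ attach the chain
\[
I=I_0\subsetneq I_1\subsetneq\dots\subsetneq I_l=S,\qquad I_j=(I:x^j).
\]
The lengths $\lambda_j=\ell(I_{j+1}/I_j)$ form a composition of $n$ with $l$ parts. Put $\lambda_l=0$. We fix this composition and build the chain downwards from $S$.

Given $I_{j+1}$, the $D$-module $M=I_{j+1}/xI_{j+1}$ has the form $Du\oplus T$. Here $Du$ is free, and $T=(I_{j+1}\cap xS)/xI_{j+1}$ is the torsion submodule, of length $\lambda_{j+1}$. Since $I_j\cap xS=xI_{j+1}$, the submodule $I_j/xI_{j+1}$ meets $T$ trivially. It has colength $\lambda_j$. So $\lambda_j\ge\lambda_{j+1}$, and this submodule is generated by $y^{\lambda_j-\lambda_{j+1}}u+\xi$ for a unique $\xi\in T$. There are thus at most $q^{\lambda_{j+1}}\le q^{\lambda_j}$ choices for $I_j$.

In particular, $S$ has at most $2^{n-1}q^n$ ideals of colength $n$. This proves the proposition when $q<e$, because then $q^{1/e}<\frac32$.

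Now let $q\ge e$. Choose $x$ so that its initial form does not divide that of $f$. Then $\ell(\tilde A/x\tilde A)=e$. Let $\tilde A_i$ be the local factors of $\tilde A$, and let $w_i$ be their valuations, pulled back to $S$ and normalized by $w_i(x)=1$. The numbers $e_i=\ell(\tilde A_i/x\tilde A_i)$ add up to $e$. In a one-dimensional Cohen--Macaulay ring, the colength of an ideal is at most its multiplicity. So $f\in I$ implies
\[
n=\ell(A/IA)\le\ell(\tilde A/I\tilde A)=\sum_ie_iw_i(I),
\]
and hence $w_i(I)\ge n/e$ for some $i$.

Call step $j$ \emph{rising} for $w_i$ if $w_i(I_j)>w_i(I_{j+1})$. The increase at one step is at most $1$, because $xI_{j+1}\subset I_j$. So some $w_i$ has at least $n/e$ rising steps. If $n\le e$, any fixed $w_i$ will do, since the first step is always rising. We therefore need to consider at most $n$ valuations.

We claim that, for fixed $w_i$ and $I_{j+1}$, at most $q^{\lambda_j-1}$ choices of $I_j$ are rising. This is clear if $\lambda_j>\lambda_{j+1}$. Otherwise, let $M^+\subsetneq M$ be the image of the elements of valuation greater than $w_i(I_{j+1})$. A rising choice has $u+\xi\in M^+$. The set of such $\xi$ is empty or a coset of $T\cap M^+$. It is not all of $T$, since the elements $u+\xi$ generate $M$. This proves the claim.

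Fix a valuation, a composition with $l$ parts, and one of the at most $2^l$ possible sets of rising steps. By the claim, there are at most $q^{n-n/e}$ ideals with these data. The sum of $2^l$ over all compositions of $n$ is $2\cdot3^{n-1}$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(3)]
The upper bound is contained in Proposition \ref{prop:upper}. For the lower bound we may assume that $e\ge3$ and that $q$ is large in terms of $e$, since $\Theta\ge\frac12$. Put $\sigma_0=1-1/e$, and let $\sigma_1$ be the midpoint of $1-1/(e-1)$ and $\sigma_0$.

Let $\Sigma$ be the set of infinitely near points of multiplicity $e$. By \eqref{eq:mult}, they form a chain and all have residue field $\F_q$. Put $\Delta=|\Sigma|\log q$. Since $H_0=1$, the first bound of Lemma \ref{lem:lower} gives
\[
F(\sigma)\ge\bigl((1-\sigma)e-1\bigr)\Delta=e(\sigma_0-\sigma)\Delta.
\]

If $N$ is an $A$-lattice and $M=A_1N$, then $x^{e-1}M\subset N\subset M$ by Lemma \ref{lem:H}. The module $M/x^{e-1}M$ has length less than $e^2$, so it has at most $q^{e^4}$ submodules. Hence $J_A(\sigma_1)\le q^{e^2+e^4}J_{A_1}(\sigma_1)$, and the same holds at each point of $\Sigma$.

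The order $A_\Sigma$ has at most $e$ local factors. Each of them is planar, has multiplicity at most $e-1$, and has a residue field with at least $q$ elements. As $q$ is large, Proposition \ref{prop:upper} gives $J_{A_\Sigma}(\sigma_1)\le2^e$. Therefore
\[
F(\sigma_1)\le(e+e^2+e^4)\Delta.
\]
Lemma \ref{lem:zero} now yields $\Theta\ge1-1/e-C_e/\log q$.
\end{proof}

\end{document}
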